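# Infinitely many blowups in the Poissonian mean-field neural network: global well-posedness and explicit thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sadun and Taillefumier constructed global solutions with infinitely many blowups for the delayed Poissonian mean-field network. They assumed a very large coupling $\lambda$, a small refractory period $\epsilon$, and an almost fully synchronized initial state, and they conjectured that the true threshold for $\lambda$ is the reset value $\Lambda$. We prove that for every $\lambda>0$ and $\epsilon>0$ there is a unique global solution, and that its blowups never accumulate. For $\epsilon=0$ we prove the conjectured threshold. In that case the solution is global in physical time when $\lambda\ge2\Lambda$, and the constant 2 is optimal. For small $\epsilon>0$ we lower the required coupling to an explicit value below $3\Lambda$. At large coupling we remove the other two assumptions.

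## 1. Introduction

### 1.1 The model

We use the model of [TW, ST]. A neuron fires when its state hits $0$, stays refractory for a time $\epsilon\ge0$, and is then reset to $\Lambda>0$. If $F(t)$ is the mean number of spikes up to time $t$, active neurons are Brownian motions with drift $-1$, run on the clock $\sigma=\nu t+\lambda F(t)$. We rescale $t$ and $\epsilon$ so that $\nu=1$.

The first-passage density and distribution function from $x>0$ are
$$h(s,x)=\frac{x}{\sqrt{2\pi s^3}}e^{-(x-s)^2/2s},\qquad H(s,x)=\int_0^sh(a,x)\,da,$$
extended by $0$ to $s\le0$. Write $h=h(\cdot,\Lambda)\in C^\infty(\mathbb R)$ and $H=H(\cdot,\Lambda)$. Let $\tau$ have density $h$, so $\mathbb E\tau=\Lambda$. Since
$$\partial_s\log h(s,x)=\frac{x^2-3s-s^2}{2s^2},\tag{1}$$
$h$ is unimodal, with mode
$$s_*=\tfrac12\big(\sqrt{9+4\Lambda^2}-3\big)<\min(\Lambda,\Lambda^2/3).$$

The initial data are a measure $\mu$ on $(0,\infty)$, describing the active neurons, and a measure $\rho$ on $[0,\epsilon)$, describing the reset times of the refractory ones. Their masses satisfy $|\mu|+|\rho|=1$. Put $H_\mu=\int H(\cdot,x)\,\mu(dx)$ and $h_\mu=H_\mu'$.

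A *solution* on $[0,b)$ is a nondecreasing function $R\ge0$, the cumulative reset mass, with the following property. Extend $R$ by $0$ to negative times and set
$$G=H_\mu+h*R,\qquad Z(\sigma)=\sigma-\lambda G(\sigma),\qquad \Psi(\sigma)=\max_{[0,\sigma]}Z.\tag{2}$$
Let $\Phi(t)=\inf\{\sigma:\Psi(\sigma)>t\}$. Let $F(t)=G(\Phi(t))$ for $t\geq0$ and $F(t)=0$ for $t<0$. We require
$$R(\sigma)=\begin{cases}\rho([0,\Psi(\sigma)])+F(\Psi(\sigma)-\epsilon),&\epsilon>0,\\ F(\Psi(\sigma)-),&\epsilon=0.\end{cases}\tag{3}$$
This is the fixed-point problem of [TW, ST]. For $\epsilon=0$ it is the rule of [ST, §4.1]: resets are instantaneous, except that they are withheld during a blowup.

Physical time is $t=\Psi(\sigma)$, and the *lifespan* is $T_\infty=\Psi(\infty)$. A *blowup* is a jump of $F$ (a "full blowup" in [ST]). It corresponds to a maximal interval $[S,U]$, with $S<U$, on which $\Psi$ is constant. Its time is $T=\Psi(S)$, and its size is $\pi=G(U)-G(S)=(U-S)/\lambda$.

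We call the data *admissible* if:

* **(D1)** $\limsup_{s\downarrow0}\lambda h_\mu(s)<1$ or $\liminf_{s\downarrow0}\lambda h_\mu(s)>1$.
* **(D2)** For each $t\in(0,\epsilon]$ there is $\alpha>0$ with $\rho((t-\delta,t))=O(\delta^\alpha)$ as $\delta\downarrow0$.

The standing assumption of [TW, ST] is that $\mu$ has a density $p_0$ near $0$ with $p_0(0)=0$ and $p_0'(0)/2<1/\lambda$. It implies (D1), because then $h_\mu(0+)=p_0'(0)/2$. Condition (D2) allows finitely many atoms plus any $L^p$ density with $p>1$.

As in [ST], $\mu$ is *natural* if it describes the survivors among neurons reset at past times. In that case $h_\mu(s)=\int_{[0,\infty)}h(s+a)\,m_0(da)$ for a positive measure $m_0$.

### 1.2 Previous results

* Taillefumier and Whitman [TW] solved (2)–(3) up to the end of the first blowup, under a nondegeneracy assumption.
* Sadun and Taillefumier [ST, Theorem 1.1 and §§3–4] obtained a unique global solution with infinitely many blowups, whose sizes and spacings are bounded below. They assume that $\lambda$ is large, $\epsilon$ is small, and $\mu$ is natural with an atom at $\Lambda$ of mass at least $1-C_\Lambda/\lambda$, for a small constant $C_\Lambda$. They conjecture [ST, §1.4] that such explosive dynamics arise as soon as $\lambda>\Lambda$, for small $\epsilon\ge0$, essentially independently of the initial atom.
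* Papadopoulos and Taillefumier [PT] proved global existence and uniqueness for all couplings, and for more general coefficients, when the refractory period is random with a smooth density supported away from $0$. Their fixed-point argument uses this smoothing and does not cover a fixed or zero refractory period. Their main theorems do not address the number or discreteness of blowups.
* Dou and Zhou [DZ] studied a different continuation rule for a leaky model, in which resets continue during blowups. Their solutions are global under the analogue of $\lambda<\Lambda$, and can be trapped in a single blowup otherwise.

### 1.3 New results

**Theorem 1 (well-posedness).** Let $\lambda>0$, and suppose that $\epsilon>0$ or $\lambda\neq\Lambda$. For all admissible data there is a unique solution on $[0,\infty)$. The function $Z'$ has finitely many zeros in each bounded interval, all of finite order. In particular, blowups do not accumulate in $[0,T_\infty)$. If $\epsilon>0$ or $\lambda<\Lambda$, then $T_\infty=\infty$.

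**Theorem 2 (the conjectured threshold).** Let $\epsilon=0$ and $\lambda>\Lambda$.

(a) Every admissible $\mu$ produces infinitely many blowups. More precisely, for each $\eta<1-\Lambda/\lambda$, every sufficiently long $\sigma$-interval contains a blowup of size greater than $\eta$.

(b) If $\lambda>\Lambda+s_*$, and in particular if $\lambda\ge2\Lambda$, then $T_\infty=\infty$ for every admissible $\mu$.

(c) The constant 2 is optimal: for every $C<2$ there are $\Lambda$, $\lambda>C\Lambda$ and an admissible $\mu$ with $T_\infty<\infty$.

The threshold in (a) is sharp. For $\lambda<\Lambda$ the stationary state, whose flux is $G'=1/\Lambda$, never blows up.

For positive refractory periods, define
$$\Gamma(v)=\frac{\mathbb E\max(\tau,v)}{H(v)},\qquad \lambda_*=s_*+\min_{v>0}\Gamma(v).$$

**Theorem 3 (explicit coupling).** We have $\Lambda<\lambda_*<3\Lambda$, and $\lambda_*/\Lambda\to1$ as $\Lambda\to0$.

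Let $\pi_0\in(0,1]$ satisfy $\lambda\pi_0>\lambda_*$. There is $\epsilon_0=\epsilon_0(\lambda,\Lambda,\pi_0)>0$ such that the following holds for $0\le\epsilon\le\epsilon_0$. Suppose the data are admissible, $\mu$ is the sum of a natural measure and a measure on $(0,\Lambda]$, and $\mu((0,\Lambda])\ge\pi_0$. Then $T_\infty=\infty$, and there is an infinite sequence of blowups of size at least $\pi_0-\lambda_*/\lambda$ whose spacings are bounded away from $0$ and $\infty$.

Thus an initial atom of mass $3\Lambda/\lambda$ suffices, where [ST] needs mass $1-C_\Lambda/\lambda$.

**Theorem 4 (arbitrary refractory period, no initial atom).** Fix $\Lambda$, any $\bar\epsilon\geq0$, and a family $\mathcal K$ of subprobability measures with $\sup_{\mu\in\mathcal K}x\,\mu((x,\infty))\to0$ as $x\to\infty$. There are $\kappa=\kappa(\Lambda)>0$ and $\lambda_1$ such that the following holds for $\lambda\ge\lambda_1$ and $0\le\epsilon\le\bar\epsilon$.

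For all admissible data with $\mu\in\mathcal K$ and $|\rho|\le\kappa/\lambda$, there are infinitely many blowups. All but finitely many have size at least $1-2\kappa/\lambda$, and the spacings of consecutive blowups are bounded away from $0$ and $\infty$.

One may take for $\mathcal K$ any single law with finite mean. One may also take all natural measures, whose tails are uniformly exponential, so Theorem 4 contains [ST, Theorem 1.1].

**Proposition 5.** Let $\lambda>\Lambda$, let $\rho=0$, and let $\mu$ be admissible. The number of blowups, finite or infinite, tends to $\infty$ as $\epsilon\downarrow0$.

We do not settle the conjecture for fixed $\epsilon>0$ in the range $\Lambda<\lambda\le\lambda_*$, and we do not treat the case $\epsilon=0$, $\lambda=\Lambda$. For $\epsilon>0$ some restriction on the data is unavoidable, because there is always a stationary solution. Its firing rate $f$ solves $\epsilon f+\Lambda f/(1+\lambda f)=1$.

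## 2. Preliminaries

We write $O(s^\infty)$ for a quantity that is $O(s^n)$ for every $n$ as $s\downarrow0$. A time $\sigma$ is a *record* if $Z(\sigma)=\Psi(\sigma)$.

For any solution, $G$ is nondecreasing and $R\le|\rho|+G$. Hence the refractory mass $P=|\rho|+G-R$ is nonnegative. The active mass is
$$|\mu|-H_\mu(\sigma)+\int_{[0,\sigma]}\big(1-H(\sigma-u)\big)\,dR(u)=1-P(\sigma+)\le1.\tag{4}$$
From $h*R\le R$ and (4) we get
$$0\le P\le|\rho|+H_\mu\le1,\qquad dR([u,v])\le\frac1{1-H(v-u)}.\tag{5}$$

If $S$ is a record and $\Psi$ is constant on $[S,\sigma]$, then so is $R$. Hence $\sigma-S\le\lambda(P(\sigma)-P(S))\le\lambda$. So blowup intervals have length at most $\lambda$. Their endpoints are records, and every non-record time lies in one of them.

Since $h(1,x)$ and $\partial_sh(1,x)$ are bounded in $x$, the Markov property gives
$$h_\mu(\sigma)+|h_\mu'(\sigma)|\le C\big(|\mu|-H_\mu(\sigma-1)\big),\qquad\sigma\ge1.\tag{6}$$

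By (5), a solution on a bounded interval $[0,b)$ is bounded, so $Z$ is $C^\infty$ on $(0,b]$. We call $Z$ *degenerate* at a point if all its derivatives of order at least one vanish there.

## 3. Degenerate points do not occur

**Proposition 6.** Under the hypotheses of Theorem 1, consider a solution on $[0,b)$, with $0<b<\infty$, such that $Z$ is nondegenerate at every point of $(0,b)$. Then $Z$ is nondegenerate at $b$.

### 3.1 A linear lemma

In this subsection $R\ge0$ is any bounded nondecreasing function on $[0,b)$, and $Z$ is defined by (2). The density $q$ of active neurons solves
$$q_\sigma=q_x+\tfrac12q_{xx}+\delta_\Lambda\,dR,\qquad q(\sigma,0)=0,\qquad G'=\tfrac12q_x(\sigma,0).$$
We compare it with
$$\bar q_0(x)=\frac{1-e^{-2x}}\lambda,\qquad \bar q_1(x)=\frac{(e^{2\min(x,\Lambda)}-1)e^{-2x}}{\lambda}.$$
For $i\in\{0,1\}$, the function $\bar q_i$ is stationary, with reset rate $i/\lambda$ and outflux $1/\lambda$. The mass of $\bar q_0$ is infinite, and that of $\bar q_1$ is $\Lambda/\lambda$.

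Fix $i$, and put $m=dR-(i/\lambda)\,d\sigma$ and $w=e^{x+\sigma/2}(q-\bar q_i)$. Let $p_s(z)=(2\pi s)^{-1/2}e^{-z^2/2s}$. The method of images gives
$$w(\sigma,x)=V(\sigma,x-\Lambda)+B(\sigma,x),\tag{7}$$
where
$$V(\sigma,z)=\int_{[0,\sigma)}p_{\sigma-u}(z)\,e^{\Lambda+u/2}\,m(du),$$
$$B(\sigma,x)=-V(\sigma,x+\Lambda)+\int_0^\infty e^y\big(p_\sigma(x-y)-p_\sigma(x+y)\big)\big(\mu(dy)-\bar q_i(y)\,dy\big).$$

For $0<\sigma\le b$ and $z\ne0$, the function $V$ is smooth, is even and real analytic in $z$, and solves the heat equation $V_\sigma=V_{zz}/2$. So (7) extends $w$ to an odd solution of the heat equation on $|x|<\Lambda$, and
$$w_x(\sigma,0)=-2\lambda^{-1}e^{\sigma/2}Z'(\sigma).\tag{8}$$

Put $\beta(\sigma)=B_x(\sigma,\Lambda)$, which is smooth on $(0,b]$. By the jump relation for the single-layer potential $V$, the restriction of $w$ to $0<x<\Lambda$ has Neumann datum
$$w_x(\sigma,\Lambda-)\,d\sigma=\mathcal N(d\sigma):=\beta(\sigma)\,d\sigma+e^{\Lambda+\sigma/2}m(d\sigma).\tag{9}$$
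This holds weakly. It holds pointwise wherever $m$ locally has a left-continuous density.

**Lemma 7.** Suppose that $Z$ is degenerate at $b$, that $q(b,\cdot)\neq\bar q_i$, and that $m((b-s,b))\ge-O(s^\infty)$. Then:

1. $w(b,\cdot)=0$ on $(-\Lambda,\Lambda)$;
2. $\beta<0$ on some interval $[a,b)$;
3. $m((b-s,b))$ is not $O(s^\infty)$.

*Proof.* By (8), oddness and the heat equation, all $x$-derivatives of $w$ vanish at $(b,0)$. Analyticity gives assertion 1.

Suppose $\beta(b-s)=O(s^\infty)$. Then $\partial_x^{2j+1}B(b,\Lambda)=2^j\beta^{(j)}(b)=0$ for all $j$, so both terms of (7) are even about $\Lambda$ at time $b$. Thus $w(b,\cdot)$ vanishes just to the right of $\Lambda$, and then on $(\Lambda,\infty)$ by analyticity. This contradicts $q(b,\cdot)\ne\bar q_i$. Hence $\beta(b-s)\sim cs^j$ for some $c\ne0$ and some integer $j\ge0$.

Let $k_n=(n+\frac12)\pi/\Lambda$, $\omega_n=k_n^2/2$ and $y_n(\sigma)=\int_0^\Lambda w(\sigma,x)\cos(k_n(\Lambda-x))\,dx$. By (9),
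$$dy_n=-\omega_ny_n\,d\sigma+\tfrac12\mathcal N(d\sigma).$$
Since $y_n(b)=0$, we obtain $\int_{[b/2,b)}e^{-\omega_n(b-\sigma)}\mathcal N(d\sigma)=O(e^{-\omega_nb/2})$. Integrating the $m$-part by parts gives, as $n\to\infty$,
$$e^{\Lambda+b/2}\big(\omega_n+\tfrac12\big)\int_0^{b/2}e^{-(\omega_n+1/2)s}\,m((b-s,b))\,ds\sim-c\,j!\,\omega_n^{-j-1}.$$
The negative part of the left side decays faster than every power of $\omega_n$. Therefore $c<0$, which is assertion 2. The same relation gives assertion 3. ∎

### 3.2 Unique continuation with boundedly many sign changes

A nonzero local solution of the heat equation can vanish identically from some time on [J]. The next lemma shows that this requires unboundedly many sign changes.

**Lemma 8.** Let $w$ be a smooth solution of $w_t=w_{xx}/2$ on $[-r,\infty)\times[-r,r]$ that vanishes for $t\ge0$. If every $w(t,\cdot)$ has at most $N$ sign changes, then $w$ vanishes near $(0,0)$.

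*Proof.* Suppose that the origin is in the support of $w$. For fixed $n$, the maximizers of $|w(t,x)|e^{K(nt-x^2)}$ tend to the origin as $K\to\infty$. Choose $K=K_n\ge n$ and a maximizer $(t_n,x_n)$ within distance $r/2$ of the origin. Put
$$\omega^2=nK+4K^2x_n^2,\qquad W_n(t,x)=\frac{w(t_n+t/\omega^2,\;x_n+x/\omega)}{w(t_n,x_n)}.$$
Maximality gives
$$|W_n(t,x)|\le\exp\big(\alpha_nx-(1-\alpha_n^2)t+x^2/n\big),\qquad\alpha_n=2Kx_n/\omega\in[-1,1].$$
By interior estimates, a subsequence converges locally uniformly to a solution $W$ on $\mathbb R^2$. It satisfies $W(0,0)=1$ and $|W|\le e^{\alpha x-(1-\alpha^2)t}$ for some $\alpha\in[-1,1]$.

The function $\widetilde W(t,x)=e^{-\alpha x+\alpha^2t/2}W(t,x-\alpha t)$ also solves the heat equation, and $|\widetilde W|\le e^{-t/2}$ for $t\ge0$. Hence $\widetilde W(t,\cdot)=p_t*\phi$ with $\phi=\widetilde W(0,\cdot)$. Moreover, every $x$-derivative of $\widetilde W$ is $O(e^{-t/2})$ as $t\to\infty$.

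Each $x^jp_t(x)$ is a combination of $x$-derivatives of $p_t$ with coefficients polynomial in $t$. Therefore, for every polynomial $Q$,
$$\int Q(x)\phi(x)e^{-x^2/2t}\,dx\longrightarrow0\qquad(t\to\infty).$$
Since $\phi$ has at most $N$ sign changes, we can choose $Q\not\equiv0$ with $Q\phi\ge0$. Monotone convergence gives $\phi\equiv0$, contradicting $\phi(0)=1$. ∎

### 3.3 Proof of Proposition 6

Suppose that $Z$ is degenerate at $b$. Since $q(b,\cdot)$ is integrable, Lemma 7 with $i=0$ shows that
$$dR((b-s,b))\ \text{ is not }\ O(s^\infty).\tag{10}$$
In particular, $\Psi$ is not constant on a left neighbourhood of $b$. So $t_*:=\Psi(b)$ equals $Z(b)$, and
$$0<t_*-\Psi(b-s)\le Z(b)-Z(b-s)=O(s^\infty).\tag{11}$$

**The case $\epsilon>0$.** Let $t'=t_*-\epsilon$. We claim that $F(t'-)-F(t'-\delta)=O(\delta^\alpha)$ for some $\alpha>0$. This is trivial if $t'\le0$.

Otherwise, let $\sigma'\in(0,b)$ be the first time at which $Z=t'$. Nondegeneracy at $\sigma'$ gives $t'-Z(\sigma'-s)\ge cs^n$ for some $c>0$, some $n$, and all small $s$. Since $Z(\Phi(t'-\delta))=t'-\delta$, we get $\sigma'-\Phi(t'-\delta)=O(\delta^{1/n})$. This proves the claim.

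Now (3), (D2) and (11) give $dR((b-s,b))=O(s^\infty)$, contradicting (10).

**The case $\epsilon=0$, $\lambda\ne\Lambda$.** Let $\ell(\sigma)\le\sigma$ be the first time at which $\Psi$ takes the value $\Psi(\sigma)$. Then $\lambda R(\sigma)=\ell(\sigma)-\Psi(\sigma)$, and $\ell(\sigma)\to b$ as $\sigma\uparrow b$. Hence $R(b-)=G(b)$. So $q(b,\cdot)$ has mass $1$, and differs from $\bar q_1$.

Take $i=1$. By (11),
$$\lambda m((b-s,b))\ge\Psi(b-s)-t_*\ge-O(s^\infty).$$
By Lemma 7, $w(b,\cdot)=0$ on $(-\Lambda,\Lambda)$, and $\beta<0$ on some $[a,b)$ with $a>0$.

Blowup intervals are locally finite in $(0,b)$, and we may assume that $a$ is not an endpoint of one. The measure $m$ has a positive atom at the right endpoint of each blowup interval. Apart from these atoms, it has density $-1/\lambda$ on blowup intervals and $-Z'/\lambda\le0$ elsewhere. So the Neumann datum (9) is strictly negative, except for one atom per blowup.

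Let $N(t)$ be the number of sign changes of $w(t,\cdot)$ on $(0,\Lambda)$. It is finite for $t=a$, by analyticity and because $w_x(a,\Lambda-)<0$. We claim that
$$N(t)\le N(a)+4\qquad(a<t<b).\tag{12}$$
The proof uses Sturm's nodal-domain method (see [M, A]). The sign changes created at $x=\Lambda$ by each blowup are compensated by those lost at $x=0$.

Fix $t$, and let $K$ be the number of atoms in $(a,t)$. Consider the path that goes from $(a,0)$ to $(t',0)$ and then to $(t',\Lambda)$. A *chain at level $t'$* is a sequence of points, in order along this path, at which $w/x$ has strictly alternating signs.

On a blowup interval, $Z$ is nonconstant and $Z\le Z(S)=Z(U)$. So $Z'$ takes a negative value and later a positive one. At least $K-1$ blowup intervals lie in $(a,t)$. By (8), for each finite $N\le N(t)$ there is a chain at level $t$ of length at least $2(K-1)+N$.

Spread each of the $K$ atoms uniformly over a very short interval, and redefine $w$ by (7). This preserves the chain, the function $w(a,\cdot)$, and the sign of $\beta$ on $[a,t]$. Now $w/x$ is continuous on $[a,t]\times[0,\Lambda]$. Moreover, $(a,t]$ splits into $2K+1$ intervals $(t',t'']$ on each of which $w_x(\cdot,\Lambda-)$ has a strict constant sign.

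We show that a chain at level $t''$ yields one at level $t'$ with at most one point fewer. Say the sign on $(t',t'']$ is negative; the other case is symmetric. Delete the last point of the chain if it is negative. Consider the components of $\{w/x\neq0\}$ in the strip $[t',t'']\times[0,\Lambda]$.

* On a positive component, $w$ attains a positive maximum. At a time later than $t'$, this cannot happen at $x=\Lambda$, because $w_x<0$ there. It cannot happen at $0<x<\Lambda$ either: the strong maximum principle and analyticity would make $w$ constant in $x$, hence zero. So the component reaches the level $t'$.
* Each remaining negative point of the chain in the strip is followed by a positive one. An arc joining that positive point to the level $t'$, within its component, separates the negative point from the side $x=\Lambda$. So the component of the negative point also reaches the level $t'$, by the minimum principle.

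Arcs of opposite signs cannot cross, so their endpoints on the level $t'$ occur in the original order. This gives the required chain.

After $2K+1$ such steps we find $2(K-1)+N-(2K+1)\le N(a)+1$, which proves (12).

Finally, extend the original $w$ by zero for $\sigma>b$. The extension is a smooth solution on $|x|<\Lambda$. By (12), oddness and Lemma 8, it vanishes near $(b,0)$. By (8), $Z'$ then vanishes on a left neighbourhood of $b$, contrary to hypothesis. ∎

## 4. Proof of Theorem 1

Suppose that $b=0$, or that a solution is given on $[0,b)$ with $Z$ nondegenerate at $b$. We show that it has a unique local continuation.

Let $Z_0$ be obtained from (2) by freezing $R$ at $R(b-)$ from time $b$ on. Every continuation satisfies
$$Z(b+s)=Z_0(b+s)-\lambda\int_0^sh(s-u)\big(R(b+u)-R(b-)\big)\,du.\tag{13}$$
The last term and its derivative are $O(s^\infty)$, uniformly over bounded families of $R$. By nondegeneracy, or by (D1) when $b=0$, there are $c>0$, $n\ge1$ and a sign such that $\pm Z_0'(b+s)\ge2nc\,s^{n-1}$ for small $s>0$.

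If the sign is negative, or if $Z(b)<\Psi(b)$, then $\Psi$ must be constant just after $b$. Rule (3) prescribes a constant value of $R$, determined by the past, and this value gives a solution.

Otherwise, $\Psi=Z$ must be strictly increasing just after $b$. For $\epsilon=0$, rule (3) becomes $R=G$. Then (13) is a linear renewal equation for $G-R(b-)$, with nonnegative nondecreasing forcing. It has a unique solution, and that solution is nondecreasing.

For $\epsilon>0$, put $y(s)=Z(b+s)-Z(b)$ and $y_0(s)=Z_0(b+s)-Z(b)$. For small $s$, rule (3) reads $R(b+s)-R(b-)=r(y(s))$. Here $r$ is nondecreasing, is determined by the past, and satisfies $0\le r\le C$. We must solve
$$y=\mathcal Ty:=y_0-\lambda\,h*r(y).$$
The function $r$ need not be continuous.

Consider the continuous functions $y$ on $[0,\delta]$ such that $|y-y_0|\le s^n$ and $y-cs^n$ is nondecreasing. They form a complete metric space for $d(y_1,y_2)=\sup s^{-n}|y_1-y_2|$. For small $\delta$, the map $\mathcal T$ preserves this space, and every continuation belongs to it.

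Let $d=d(y_1,y_2)$ and $\gamma=1+d/c$. Then $y_1(u)\le y_2(u)+du^n\le y_2(\gamma u)$ whenever $\gamma u\le\delta$. Fix $s\le\delta$. Put $k=r\circ y_2$ on $[0,s]$ and $k=C$ on $(s,\infty)$. Since $k$ is nondecreasing,
$$\int_0^s\big(r(y_1)-r(y_2)\big)_+\,du\le\int_0^s\big(k(\gamma u)-k(u)\big)\,du\le Cs(\gamma-1).$$
By symmetry,
$$|\mathcal Ty_1-\mathcal Ty_2|(s)\le\frac{2\lambda C}{c}\,d\,s\max_{[0,s]}h.$$
As $h(s)=O(s^\infty)$, the map $\mathcal T$ is a contraction for small $\delta$.

In every case the continuation is locally unique, and $Z'\neq0$ just after $b$. Take the maximal interval $[0,b)$ on which the solution exists, is unique, and has no degenerate point. If $b$ were finite, Proposition 6 and the local step would extend it. So $b=\infty$. The zeros of $Z'$ have finite order, so they do not accumulate at a positive time. By (D1) they do not accumulate at $0$.

If $\epsilon>0$ and $T_\infty<\infty$, then $R\le1+F(T_\infty-\epsilon)<\infty$. So $G$ is bounded and $Z\to\infty$, a contradiction. If $\epsilon=0$, then $G\le1+h*G$, and the elementary renewal theorem gives $\limsup G(\sigma)/\sigma\le1/\Lambda$. Hence $Z\to\infty$ when $\lambda<\Lambda$. ∎

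## 5. Thresholds for infinitely many blowups

### 5.1 Two estimates

The first estimate is an inequality of Wald type. It uses only (2).

**Lemma 9.** If $\sigma$ is a record and $0\le v\le\sigma$, then
$$H_\mu(\sigma)+|\rho|H(\sigma)\le\frac{\mathbb E\max(\tau,v)}\lambda+H(v)P(\sigma-v)+\int_v^\sigma h(a)P(\sigma-a)\,da.$$

*Proof.* Put $J(a)=|\rho|+G(\sigma)-R(\sigma-a)$. By (2), the left side equals
$$G(\sigma)(1-H(\sigma))+\int_0^\sigma h(a)J(a)\,da.$$
Since $\sigma$ is a record, $G(\sigma)-G(\sigma-a)\le a/\lambda$ for $0\le a\le\sigma$. So the first term is at most $\mathbb E[\tau;\tau>\sigma]/\lambda$, and $J(a)\le a/\lambda+P(\sigma-a)$. For $a\le v$, use $J(a)\le J(v)$. ∎

The second estimate shows that a long blowup is followed by a definite amount of physical time.

**Lemma 10.** For each $\delta>0$ there is $c=c(\delta,\lambda,\Lambda)\in(0,\delta]$ with the following property. Let $[S,U]$ be a blowup interval with $U-S\ge s_*+2\delta$. Assume one of the following:

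(i) $\mu$ is the sum of a natural measure and a measure on $(0,\Lambda]$;

(ii) $U$ exceeds a constant depending only on $\mu,\delta,\lambda,\Lambda$.

Then $Z'\ge c$ on $[U,U+c]$.

*Proof.* By (1), there is $\gamma>0$ such that $\partial_sh(s,x)\le-\gamma h(s,x)$ for $s\ge s_*+\delta$ and $x\le\Lambda$. Let $k(\sigma)=\int_{[0,S]}h(\sigma-u)\,dR(u)$, and add $h_\mu(\sigma)$ to $k$ in case (i). Then $k\le G'$, and $k'\le-\gamma k$ on $[U-\delta,\infty)$.

As $U$ is a record, $\lambda\int_{U-\delta}^Uk\le\delta$. Hence
$$\lambda k(U)\le\frac{\gamma\delta}{e^{\gamma\delta}-1}<1.$$
There are no resets in $(S,U)$. By (5), for $0\le s\le1$,
$$G'(U+s)\le k(U)+\frac{\max_{[0,s]}h}{1-H(1)},$$
with the additional term $h_\mu(U+s)$ in case (ii). The fraction tends to $0$ with $s$. The additional term tends to $0$ as $U\to\infty$, by (6). ∎

### 5.2 Proof of Theorem 2(a) and (b)

For $\epsilon=0$, $P$ vanishes outside blowup intervals, and $P\le\pi$ on a blowup interval of size $\pi$. Lemma 9 with $v=0$ gives
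$$\int_0^\sigma h(a)P(\sigma-a)\,da\ge H_\mu(\sigma)-\Lambda/\lambda\quad\text{at every record }\sigma.\tag{14}$$
Given $0<\eta<1-\Lambda/\lambda$, choose $W$ with $\eta+1-H(W)<H_\mu(W)-\Lambda/\lambda$. By (14), for each record $\sigma\ge W$, the interval $[\sigma-W,\sigma]$ meets a blowup interval of size greater than $\eta$. Blowup intervals have length at most $\lambda$, so every interval of length $W+3\lambda$ contains such a blowup. This proves (a).

If $\lambda>\Lambda+s_*$, choose $\eta$ with $\lambda\eta>s_*$. By Lemma 10(ii), $\Psi$ increases by at least a fixed $c^2>0$ after each sufficiently late blowup of size greater than $\eta$, before the next blowup begins. This proves (b). ∎

### 5.3 Proof of Theorem 3

We have $\Gamma(v)=v+\mathbb E[\tau;\tau>v]/H(v)$. So $\Gamma(v)-v$ is decreasing, and $\Gamma$ attains its minimum at some $v_0>0$. Clearly $\Gamma\ge\Lambda$.

The substitution $a\mapsto\Lambda^2/a$ gives $\mathbb E[\tau;\tau>\Lambda]=\Lambda H(\Lambda)$. Hence $\Gamma(\Lambda)=2\Lambda$, and $\lambda_*\le2\Lambda+s_*<3\Lambda$.

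Comparison with driftless Brownian motion gives $1-H(v)\le\Lambda/\sqrt v$. Taking $v=\Lambda^{4/3}$ yields $\lambda_*\le\Lambda(1+O(\Lambda^{1/3}))$ as $\Lambda\to0$.

Now write $\mu=\mu_1+\mu_2$, where $\mu_1$ has mass $\pi_0$ and is carried by $(0,\Lambda]$. Then $H_\mu(\sigma)\ge\pi_0H(\sigma)+H_{\mu_2}(\sigma)$. By (5), $P(\sigma-a)\le|\rho|+\pi_0+H_{\mu_2}(\sigma)$. Insert the first bound on the left side of Lemma 9, and the second in its integral. This gives
$$\lambda\big(\pi_0+|\rho|-P(\sigma-v)\big)\le\Gamma(v)\quad\text{for every record }\sigma\text{ and }0<v\le\sigma.\tag{15}$$

Let $\delta=\min\big(s_*,(\lambda\pi_0-\lambda_*)/3\big)$. Take $c$ from Lemma 10, and set $\epsilon_0=c^2$. Consider a time $\sigma_0$ such that
$$P(\sigma_0)\le|\rho|+\delta/\lambda.\tag{16}$$
The time $\sigma_0=0$ has this property. If $\sigma_0+v$ is a record and $v\ge v_0$, then (15) gives $\lambda\pi_0-\delta\le\Gamma(v_0)+v-v_0$. That is,
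$$v-v_0\ge\lambda\pi_0-\lambda_*+s_*-\delta\ge\max(s_*+2\delta,\ \lambda\pi_0-\lambda_*).$$
So $\sigma_0+v_0$ lies in a blowup interval $[S,U]$ whose length is at least this maximum.

By Lemma 10, $\Psi(U+c)\ge\Psi(U)+c^2$. Since $\epsilon\le c^2$, rule (3) gives $R(U+c)\ge|\rho|+G(U)$. Therefore
$$\lambda P(U+c)\le\lambda\big(G(U+c)-G(U)\big)\le c\le\delta.$$
So (16) holds again at $U+c$, and we can iterate. Since $\Psi$ is 1-Lipschitz, consecutive blowups of the resulting sequence are separated by physical times in $[c^2,c+v_0]$. ∎

### 5.4 Proof of Proposition 5

Suppose that the number of blowups stays bounded along some sequence $\epsilon_n\to0$. By (5) and Helly's theorem, we may assume that the solutions $R_n$ converge pointwise to some $R$. We may also assume that the endpoints of their blowup intervals converge in $[0,\infty]$. Define $G,Z,\Psi$ from $R$ by (2). They are the locally uniform limits of $G_n,Z_n,\Psi_n$.

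On an open interval where $\Psi$ is strictly increasing, $R=G$. Indeed, for $\sigma'<\sigma$ in that interval, (3) gives $G_n(\sigma')\le R_n(\sigma)\le G_n(\sigma)$ for large $n$.

The set $\{Z<\Psi\}$ is covered by the finitely many bounded limit intervals, and $R$ is constant inside each of them. Let $b$ be the supremum of this set, with $b=0$ if it is empty. Then $Z$ is nondecreasing on $[b,\infty)$.

If $b>0$, then $R$ is constant just before $b$, so $Z$ is nondegenerate at $b$ by Lemma 7 with $i=0$. If $b=0$, we use (D1). In both cases $Z$ is strictly increasing on a maximal interval $[b,b')$ with $b'>b$.

If $b'<\infty$, then $Z$ is degenerate at $b'$, and $q(b',\cdot)$ has mass $1$. With $i=1$ we have $\lambda m((b'-s,b'))=Z(b'-s)-Z(b')=O(s^\infty)$, contradicting Lemma 7. So $b'=\infty$. Then every $\sigma>b$ is a record with $P(\sigma)=0$, which contradicts (14) for large $\sigma$. ∎

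## 6. Proof of Theorem 4

We follow the induction scheme of [ST, §3]. The new ingredient is the contraction (19), which replaces the smallness of $\epsilon$.

As $s\to\infty$, we have $h/(1-H)\to1/2$ and $h'/h\to-1/2$. So there is $C_0=C_0(\Lambda)$ with $h+|h'|\le C_0(1-H)$. Set $\kappa=1/(16C_0)$, and call a blowup *large* if $\lambda(1-\pi)\le2\kappa$. Below, $o(\cdot)$ refers to $\lambda\to\infty$, uniformly in the data and in $\epsilon\le\bar\epsilon$.

The tail hypothesis gives
$$|\mu|-H_\mu(\lambda/7)\le\mu((\lambda/14,\infty))+1-H(\lambda/7,\lambda/14)=o(1/\lambda).$$
By (6), $h_\mu+|h_\mu'|=o(1/\lambda)$ on $[\lambda/6,\infty)$. By (4), (5) and the exponential decay of $1-H$, every blowup interval of length at least $\lambda/6$ satisfies
$$1-P(U)=o(1/\lambda),\qquad\text{and hence}\qquad1-\pi=P(S)+o(1/\lambda).\tag{17}$$

**There is a large blowup.** By tightness, $H_\mu\ge\frac12H(\cdot,x_0)$ for a fixed $x_0$. Hence $Z<0$ on $[a_0,\lambda/5]$ for some $a_0=o(1)$. This interval lies in a blowup interval $[S,U]$ with
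$$\lambda P(S)\le\lambda|\rho|+\lambda G(S)\le\kappa+a_0.$$
By (17), this blowup is large. By Theorem 1, only finitely many blowups precede it.

**The blowup following a large one is large.** Let $[S,U]$ be large, with time $T$ and size $\pi$. Let $r$ be the first $\sigma\geq U$ with $\Psi(\sigma)=T+\epsilon$. By (3), $P\ge\pi$ on $[U,r)$, the measure $dR$ has an atom of mass at least $\pi$ at $r$, and $dR([U,r])\ge P(U)$.

Write $G'(\sigma)=\pi h(\sigma-r)+g_1(\sigma)$, so that $g_1\ge0$. By (4), for $\sigma\ge U$, the active mass produced by $dR-\pi\delta_r$ is at most $1-\pi+\pi H(\sigma-r)$.

Let $a$ be the smallest root of $\lambda\pi h(a)=2$. Then $a=o(1)$ and $\lambda\pi H(a)\le2a$. Therefore
$$\lambda(g_1+|g_1'|)\le C_0(2\kappa+2a)+o(1)\le\tfrac14\quad\text{on }[U,r+a].\tag{18}$$
In particular, $Z'\ge3/4$ on $[U,r]$, so $r-U\le2\bar\epsilon$.

At a zero of $Z'$ in $[r,r+a]$ we have $\lambda\pi h(\sigma-r)\ge3/4$. Since $h'\ge h$ on $(0,a]$, (18) gives $Z''<0$ there. So $Z'$ has exactly one zero $S'$ in $(r,r+a)$. By unimodality of $h$, we have $Z'\le-1$ on $[r+a,r+\Lambda]$. For $\Lambda\le s\le\lambda/5$, the bound $H(\Lambda)\ge1/2$ gives
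$$Z(r+s)-Z(r)\le s-\lambda\pi H(s)<0.$$
Hence the next blowup interval starts at $S'$ and has length at least $\lambda/6$. Let $\pi'$ be its size.

Mass reset during $[U,r]$ is still active at time $r$ with probability at least $1-H(2\bar\epsilon)$. Thus (4) gives
$$1-P(r+)\ge\pi+\big(1-H(2\bar\epsilon)\big)\big(P(U)-\pi\big).$$
Also $P(S')\le P(r+)+G(S')-G(r)\le P(r+)+a/\lambda$. Applying (17) to both blowups, we obtain
$$\lambda(1-\pi')\le H(2\bar\epsilon)\,\lambda(1-\pi)+o(1)\le2\kappa.\tag{19}$$

Finally, let $a'$ be the smallest root of $\lambda h(a')=1/4$. By (18), $Z'\ge1/2$ on $[r,r+a']$. So the two blowups are separated by a physical time in $[\epsilon+a'/2,\epsilon+a]$. ∎

## 7. Proof of Theorem 2(c)

We first find a periodic pattern of blowups that takes no physical time. We then construct a solution converging to it, by a Lyapunov–Perron argument.

**Step 1: the periodic pattern.** Let $\Lambda$ be large. For $L\in[\Lambda-\Lambda^{2/3},\Lambda-\Lambda^{1/2}]$, put
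$$f_L(\sigma)=L\sum_{j\in\mathbb Z}h(\sigma-jL).$$
This function is $L$-periodic with mean $1$. On $[\Lambda/2,\Lambda/2+L]$ it equals $Lh$, up to a $C^1$ error that is exponentially small in $\Lambda$.

As $\Lambda\to\infty$, the value $Lh(L)$ tends to $0$ at the left end of the range of $L$, and to $\infty$ at the right end. So we can fix $L$ with $f_L(0)=1$.

Wherever $Lh(\sigma)\in[\frac12,2]$, we have $|\sigma-\Lambda|/\sqrt\Lambda\to\infty$. By (1), $h'/h$ there has the sign of $\Lambda-\sigma$ and is much larger than $\Lambda^{-1/2}$ in modulus. Hence $1-f_L$ has exactly two zeros per period, both simple, and $D:=f_L'(0)\ge\Lambda^{-1/2}$. Also $H(L)\to0$, so
$$\lambda_0:=L\sum_{j\ge0}\big(1-H(jL)\big)=(2+o(1))\Lambda.$$

**Step 2: the equations.** Let $c,\theta>0$ be small. For small sequences $u_k,v_k$ vanishing for $k<0$, put $U_k=kL+u_k$ and $S_{k+1}=kL+v_k$. Define a measure $\mathcal M$ and a function $\zeta$ on $\mathbb R$ by the linear Volterra system
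$$\mathcal M=\sum_{k\in\mathbb Z}(U_k-S_k)\,\delta_{U_k}+\sum_{k\ge0}\mathbf 1_{[U_k,S_{k+1}]}\,(1-\zeta)\,d\sigma,\qquad\zeta=1-h*\mathcal M-ce^{-\theta\sigma}.$$
The indicators are oriented, so they carry a minus sign if $S_{k+1}<U_k$. Here $\mathcal M$ and $\zeta$ are the candidates for $\lambda\,dR$ and $Z'$.

We seek an integer $K$ and sequences of size $O(ce^{-\theta Lk})$, with $v_k>u_k$ for all $k\ge0$, such that
$$\zeta(S_{k+1})=0,\qquad\int_{S_k}^{U_k}\zeta=0\qquad(k\ge K).\tag{20}$$

**Step 3: linearization.** At $u=v=0$ and $c=0$, we have $\zeta=1-f_L$, and (20) holds. The first variation of $\zeta$ is
$$\dot\zeta(\sigma)=\sum_j\big[Lu_jh'(\sigma-jL)-(v_j-v_{j-1})h(\sigma-jL)\big]-ce^{-\theta\sigma}.$$
The linearized equations are $\dot\zeta(kL)-Dv_k=0$ and $\int_{(k-1)L}^{kL}\dot\zeta=0$. Let $\mathcal L$ be the convolution operator formed by their terms in $(u,v)$.

For $|z|<e^{L/2}$, define
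$$A=L\sum_{j\ge1}h(jL)z^j,\qquad B=L\sum_{j\ge1}h'(jL)z^j,$$
$$C=\sum_{j\ge1}\big(H(jL)-H(jL-L)\big)z^j,\qquad E=D-\frac{z-1}{L}A.$$
Then $\mathcal L$ maps the two-sided sequence $(u,v)z^{-k}$ to $\big(Bu-Ev,\ (z-1)(Cv-Au)\big)z^{-k}$.

At $z=1$ we have $A=C=1$ and $B=E=D$. For large $\Lambda$,
$$A'(1)=1+o(1),\qquad B'(1)=(1+o(1))D,\qquad C'(1)=\lambda_0/L=2+o(1).$$
So $\Delta=BC-AE$ satisfies $\Delta(1)=0$ and
$$\Delta'(1)=B'(1)+D\big(C'(1)-A'(1)\big)+1/L>0.$$

Fix such a $\Lambda$, and take $z=e^{\theta L}$. The linearized equations are solved by $c(\bar u,\bar v)z^{-k}$, where $B\bar u-E\bar v=1$ and $C\bar v-A\bar u=1/\theta$. This gives
$$\bar v-\bar u=\frac1\Delta\Big(A-C+\frac{B-E}\theta\Big).$$
As $\theta\downarrow0$, the bracket tends to $LB'(1)+1>0$. Fix $\theta<1/4$ so small that $\Delta(z)>0$ and $\bar v>\bar u$.

**Step 4: the nonlinear equations.** Choose $z_1\in(z,z^2)$ such that $\Delta$ has no zero on the circle of radius $z_1$. Use the norm $\|x\|=\sup_kz_1^k|x_k|$. The symbol of $\mathcal L$ is analytic and invertible near that circle. So $\mathcal L$ has a bounded inverse on two-sided sequences with this norm.

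The kernel of $\mathcal L$ is one-sided and is $O(e^{-jL/2})$, and $z^2<e^{L/2}$. So deleting the entries of negative index from a sequence $x$ changes $(\mathcal Lx)_k$, for $k\geq0$, by
$$O(e^{-kL/2})\sup_{j<0}z_1^j|x_j|.$$
Restricted to $k\ge K$, the sequence $e^{-kL/2}$ has norm tending to $0$ as $K\to\infty$. This has two consequences.

* As a map from sequences supported in $k\ge0$ to sequences indexed by $k\ge K$, the operator $\mathcal L$ has a right inverse that is bounded uniformly for large $K$. To construct it, extend by zero, invert, delete the negative indices, and correct by a Neumann series.
* The truncated sequence $x^0_k=c(\bar u,\bar v)z^{-k}\mathbf 1_{k\ge0}$ solves the linearized equations on $k\ge K$ up to an error of norm at most $c\,\eta_K$, where $\eta_K\to0$.

Let $Q(x)$ be the left side of (20) minus its linearization, so that $Q(0)=0$. All derivatives of $h$ are $O(e^{-\sigma/2})$, and $z^2<e^{L/2}$. So for sequences $x,x'$ of size $O(cz^{-k})$, Taylor's formula gives
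$$|Q(x)_k-Q(x')_k|\le O(c)\,z^{-2k}\sup_jz^j|x_j-x_j'|.$$
The term $\zeta$ in the density of $\mathcal M$ contributes only at this order, because it is $O(cz^{-k})$ on an interval of length $O(cz^{-k})$.

Hence $\|Q(x^0)\|=O(c^2)$, and $y\mapsto Q(x^0+y)$ has Lipschitz constant $O(c)$ on $\|y\|\le c$. For large $K$ and small $c$, the contraction principle gives a solution $x^0+y$ of (20) with $\|y\|=O(c\eta_K+c^2)$. Since $\bar v>\bar u$ and $z_1>z$, taking $K$ large and then $c$ small ensures $v_k>u_k$ for all $k\ge0$.

**Step 5: the solution.** We have $\zeta=1-f_L+O(c)$ in $C^1([0,\infty))$. So $\mathcal M\ge0$, and $\zeta$ has two simple zeros per period. For $k>K$, the downward zeros are the points $S_k$.

By (20), a primitive of $\zeta$ lies below its value at $S_k$ on $(S_k,U_k)$. It returns to that value at $U_k$, and increases on $[U_k,S_{k+1}]$.

Pick $\sigma_0\in(U_{K+1},S_{K+2})$. Define $\lambda$ and a probability measure $\mu$ by letting $\lambda\mu$ be the sum of two finite measures:

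* the survivors at time $\sigma_0$ of the mass released from $\Lambda$ according to $\mathcal M$ on $(-\infty,\sigma_0)$;
* the multiple of $e^{-x}\sinh(x\sqrt{1-2\theta})\,dx$ whose outflux after time $s$ is $ce^{-\theta(\sigma_0+s)}$.

The second measure exists because its density is an integrable Dirichlet eigenfunction of $\partial_x+\frac12\partial_x^2$, with eigenvalue $-\theta$.

Set $R(s)=\mathcal M((\sigma_0,\sigma_0+s))/\lambda$. Then (2) gives $Z'(s)=\zeta(\sigma_0+s)$, and the blowup intervals are the translates of the intervals $[S_k,U_k]$ with $k\geq K+2$. The definition of $\mathcal M$ is then exactly rule (3) with $\epsilon=0$. Condition (D1) holds because $\zeta(\sigma_0)>0$.

As $c\to0$, we have $\lambda\to\lambda_0=(2+o(1))\Lambda$. Finally, since $Z'\le1$,
$$T_\infty\le\sum_k(v_k-u_k)<\infty.$$
So infinitely many blowups, each of size close to $1/2$, occur in finite physical time. ∎
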